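\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{The fastest and the slowest cross-sections for Fisher-KPP propagation in a cylinder with diffusion on the boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fisher-KPP equation in a cylinder $\R\times\om$, coupled with a reaction-diffusion equation on its boundary, and we ask which cross-sections $\om\subset\R^N$ make the speed of propagation largest or smallest. On the basis of simulations, Bogosel, Giletti and Tellini suggested that for $N=2$ each of these problems, whether free or at fixed area or perimeter, is either ill-posed or solved by the disk. We prove that this alternative is false in general.

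The maximization problems are solved completely, in every dimension. According to explicit conditions on the parameters, the ball is the unique maximizer, or there is no maximizer, or the maximizers are all the sections with a given ratio of volume to perimeter. For minimization, the alternative holds without constraint, at fixed perimeter and at small fixed area, whereas it fails among convex sections when the area and the boundary diffusion are large.
\end{abstract}

\noindent\textbf{Keywords:} KPP equations, bulk-surface systems, asymptotic speed of spreading, shape optimization, Faber-Krahn inequality.

\smallskip
\noindent\textbf{2020 MSC:} 35K57, 35B40, 35P15, 49Q10.

\section{Introduction}\label{s1}

The road-field model of Berestycki, Roquejoffre and Rossi \cite{BRR1,BRR2} describes how a line with its own diffusivity modifies an invasion in the adjacent half-plane. Rossi, Tellini and Valdinoci \cite{RTV} transferred it to a circular cylinder, whose wall takes the place of the line. They found that, if the wall is fast enough, there is exactly one radius at which the invasion is fastest. The aim of this paper is to determine which \emph{shapes} of the cross-section make the invasion fastest or slowest.

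In the model, one part of a population lives inside the cylinder and another part lives on the wall. The two parts move and reproduce at different rates, and they exchange individuals. A section with a long boundary gives more weight to the wall, while a round one shelters the interior from it. Which of the two is an advantage is not clear a priori, because the wall may be better for moving and worse for reproducing.

The question was raised by Bogosel, Giletti and Tellini \cite{BGT}. They characterized the speed for an arbitrary section and studied six planar problems numerically: maximizing or minimizing the speed, with no constraint, at fixed area, or at fixed perimeter. For constant coefficients, their simulations suggested the following alternative \cite[Section 1]{BGT}.
\begin{quote}
(A) Depending on the parameters, each of the six problems is either ill-posed or has the disk as an optimal shape, at least among simply connected domains.
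\end{quote}
The related problem of maximizing the growth rate of the population was taken up by Gentile, Mazari-Fouquer and Prunier \cite{GMP}. They proved non-existence in some regimes and investigated the local optimality of the ball through second order shape derivatives. To our knowledge, global optimality of the ball had not been established for these problems.

We show that (A) is true for the two free problems and for minimization at fixed perimeter, and that it is false for the two constrained maximization problems. The failure has a simple interpretation. When moving and reproducing are best done in different places, there is an ideal proportion between the interior and the wall, and every section with this proportion is optimal, whatever its shape. A large ball has too little wall and is beaten. The sixth problem, minimization at fixed area, obeys (A) for small areas. For large areas and a very fast wall the disk is not optimal, although minimizing sequences do not degenerate.

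Our starting point is the key observation of \cite{RTV}. In a circular cylinder, the plane wave which determines the speed is of one of two types, according to whether its profile peaks on the axis or on the wall. The two types respond in opposite ways to a change of radius, and they are separated by a wave with a flat profile. We use the fact that the flat wave exists in every section. This lets us decide the type of an arbitrary section from its volume and perimeter alone. Each type then obeys its own isoperimetric inequality.

We now give the precise setting. Let $N\ge2$. A \emph{section} is a bounded connected open set $\om\subset\R^N$ with smooth boundary. We write $|\om|$ for its volume and $|\p\om|$ for its perimeter, and we identify sections which differ by a translation. With $\Omega=\R\times\om$, the system is
\begin{equation}\label{sys}
\begin{cases}
v_t-d\Delta v=f(v)&\text{in }\Omega,\ t>0,\\
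u_t-D\Delta_{\p\Omega}u=g(u)+\nu v-\mu u&\text{on }\p\Omega,\ t>0,\\
d\,\p_nv=\mu u-\nu v&\text{on }\p\Omega,\ t>0,
\end{cases}
\end{equation}
where $d,D,\mu,\nu>0$. As in \cite{BGT}, the functions $f,g$ are of class $C^{1,r}$, vanish at $0$ and are nonpositive for large arguments, $f(v)/v$ is decreasing, and $g(u)/u$ is nonincreasing. We assume
\[
p:=f'(0)>0,\qquad q:=g'(0)\ge0,
\]
so that every section is invaded. Solutions with nonnegative, nontrivial, compactly supported data then spread along the axis with a speed $c^*(\om)>0$. We set
\[
c_f:=2\sqrt{dp},\qquad c_g:=2\sqrt{Dq}.
\]
We exclude the case $(d,p)=(D,q)$, in which $c^*\equiv c_f$. Exactly one of the following regimes then occurs:
\[
\text{(F)}\ \ Dp+dq\le2dp,\qquad
\text{(G)}\ \ Dp+dq\le2Dq,\qquad
\text{(M)}\ \ Dp+dq>2\max\{dp,Dq\}.
\]
In regime (M) one has $(D-d)(p-q)>0$, and we define
\begin{equation}\label{RM}
R_M:=\frac{N\nu}{\mu}\,\frac{Dp+dq-2Dq}{Dp+dq-2dp},\qquad
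c_M:=\frac{|Dp-dq|}{\sqrt{(D-d)(p-q)}}.
\end{equation}
For $q=0$ these are the optimal radius and speed of \cite{RTV}. The expression $c_M$ also appears in the two-morph model of Elliott and Cornell \cite{EC}.

Given a ball $B_R$, the \emph{volume constraint} is $|\om|=|B_R|$ and the \emph{perimeter constraint} is $|\p\om|=|\p B_R|$. Our first result describes all the fastest sections.

\begin{theorem}\label{T1}
Let $N\ge2$ and consider the maximization of $c^*$ among all sections.
\begin{enumerate}
\item[(i)] In regime {\rm(F)}, $B_R$ is the unique maximizer under either constraint. Without constraint, the supremum is $c_f$ and it is not attained.
\item[(ii)] In regime {\rm(M)}, every section satisfies $c^*(\om)\le c_M$, with equality if and only if
\begin{equation}\label{crit}
N|\om|=R_M|\p\om|.
\end{equation}
Under either constraint, $B_R$ is the unique maximizer if $R\le R_M$. If $R>R_M$, the maximizers are exactly the admissible sections satisfying \eqref{crit}. They include an ellipsoid, and $B_R$ is not among them.
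\item[(iii)] In regime {\rm(G)}, with or without constraint, the supremum is $c_g$ and it is not attained.
\end{enumerate}
\end{theorem}

Part (ii) disproves (A), already for the model of \cite{RTV}, where $g\equiv0$ and (M) reads $D>2d$. It also gives maximizers with holes: in the plane, every annulus of width $R_M$ satisfies \eqref{crit}.

Next we turn to the slowest sections. Let $\mathcal C$ be the class of simply connected sections if $N=2$, and of convex sections if $N\ge3$.

\begin{theorem}\label{T2}
Consider the minimization of $c^*$ in $\mathcal C$, and set $m:=\min\{c^*(B_R),c_g\}$.
\begin{enumerate}
\item[(i)] Under the perimeter constraint, the infimum is $m$. If $c^*(B_R)\le c_g$, then $B_R$ is the unique minimizer. Otherwise there is no minimizer.
\item[(ii)] Without constraint there is no minimizer.
\item[(iii)] If $N=2$, the conclusion of {\rm(i)} also holds under the area constraint in each of these cases: in regime {\rm(F)}; in regime {\rm(M)} with $R\le R_M$; and in any regime when
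\begin{equation}\label{small}
R^2(m^2-c_f^2)\le12d^2.
\end{equation}
\end{enumerate}
\end{theorem}

Neither the restriction on the parameters in (iii) nor convexity for $N\ge3$ can be removed.

\begin{theorem}\label{T3}
Fix $d,\mu,\nu$ and $q>p$.
\begin{enumerate}
\item[(i)] Let $N=2$ and let $\om$ be any simply connected section of area $\pi$ other than the disk. There is $K$ such that
\begin{equation}\label{beat}
c^*(R\om)<c^*(B_R)<c_g\qquad\text{for all }R\ge K,\ D\ge KR.
\end{equation}
For such $R$ and $D$, minimizing sequences under the area constraint have bounded perimeter. If $\om$ is convex, then $c^*$ attains its minimum among all convex domains of area $\pi R^2$, smooth or not, and no minimizer is a disk.
\item[(ii)] If $N\ge3$, there are a section $\om$ with connected boundary and $|\p\om|=|\p B_1|$, and a constant $K$, for which \eqref{beat} holds.
\end{enumerate}
\end{theorem}

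For non-smooth convex domains, $c^*$ is defined by the variational formulas of Section \ref{s2}. We do not locate the exact transition between Theorem \ref{T2}(iii) and Theorem \ref{T3}(i), and we do not study the regularity of the non-circular minimizers.

The same arguments solve the problem of the best growth rate considered in \cite{GMP}.

\begin{corollary}\label{C4}
Let $p,q$ be arbitrary real numbers, and let $\la(0,\om)$ be the principal growth rate of the linearization of \eqref{sys}. Under either constraint, if $p>q$ then $B_R$ is the unique maximizer of $\la(0,\om)$ among all sections. If $p<q$, the supremum is $q$ and it is not attained.
\end{corollary}

Besides \cite{RTV}, the proofs borrow from the theory of the Robin Laplacian. For the first type of waves we reduce to the Bossel-Daners inequality \cite{Bo,Da,DK}, in the spirit of Kennedy's treatment of Wentzell conditions \cite{Ke}. For the second type we use functions of the distance to the boundary. These go back to Payne and Weinberger \cite{PW} and were applied to negative Robin parameters in \cite{FK,AFK,BFNT,GKP}. The inequalities known for negative Robin parameters do not imply ours, because diffusion along the wall acts against them. Indeed, Zhao \cite{Zh} has recently shown that the ball is extremal for the Robin problem at fixed perimeter without any convexity, and Theorem \ref{T3}(ii) shows that the analogous statement for \eqref{sys} is false.

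Section \ref{s2} collects some preliminary facts. In Section \ref{s3} we determine the type of a section, and in Section \ref{s4} we compare each type with the ball. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C4} are proved in Section \ref{s5}. Section \ref{s6} contains the proof of Theorem \ref{T3}, which uses a trace inequality derived in the Appendix.

\section{Preliminary results}\label{s2}

Set $\ell:=\nu/\mu$. For $a,b\in\R$, consider the eigenvalue problem
\begin{equation}\label{eig}
\begin{cases}
d\Delta V+aV=\la V&\text{in }\om,\\
D\Delta_{\p\om}W+bW+\mu(V-W)=\la W&\text{on }\p\om,\\
d\,\p_nV=\nu(W-V)&\text{on }\p\om,
\end{cases}
\end{equation}
together with the quadratic forms on $H^1(\om)\times H^1(\p\om)$
\[
Q_\la(V,W):=\int_\om\big(d|\nabla V|^2+(\la-a)V^2\big)
+\ell\int_{\p\om}\big(D|\nabla W|^2+(\la-b)W^2\big)+\nu\int_{\p\om}(W-V)^2 .
\]
The plane wave $(u,v)=e^{-\al(x-ct)}(\ell W(y),V(y))$ solves the linearization of \eqref{sys} at $0$ if and only if \eqref{eig} holds with $\la=c\al$ and
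\begin{equation}\label{ab}
a=a(\al):=d\al^2+p,\qquad b=b(\al):=D\al^2+q.
\end{equation}
The following facts come from \cite[Section 2]{BGT}, after a change of sign of the eigenvalue and a rescaling of the boundary component.

\begin{proposition}[\cite{BGT}]\label{P21}
Problem \eqref{eig} has a unique eigenvalue $\la(\om)$ with a positive eigenfunction. It is simple, it is the least $\la$ such that $Q_\la\ge0$, and $Q_{\la(\om)}$ vanishes at the eigenfunction.

Write $\la(\al,\om)$ for this eigenvalue when $a,b$ are given by \eqref{ab}. Then $\al\mapsto\la(\al,\om)$ is convex and differentiable. If $\la(0,\om)>0$, the speed of propagation for \eqref{sys} is
\begin{equation}\label{speed}
c^*(\om)=\min_{\al>0}\frac{\la(\al,\om)}{\al}.
\end{equation}
\end{proposition}

We call $\al$ \emph{optimal} for $\om$ if it attains this minimum. We also set
\[
\theta=\theta(\om):=\frac{|\om|}{|\om|+\ell|\p\om|}\in(0,1).
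\]

\begin{lemma}\label{L22}
We have $\la(\om)\ge\theta a+(1-\theta)b$. If $a=b$, then $\la(\om)=a$. Otherwise $\la(\om)$ lies strictly between $a$ and $b$. Moreover $\la(0,\om)>0$ and
\begin{equation}\label{avg}
c^*(\om)\ge2\sqrt{\big(\theta d+(1-\theta)D\big)\big(\theta p+(1-\theta)q\big)}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is $Q_{\la(\om)}(1,1)\ge0$. With \eqref{ab} and \eqref{speed}, it gives $\la(0,\om)>0$ and \eqref{avg}. If $a=b$, then $(1,1)$ is a positive eigenfunction. If $a\neq b$ and $\la\ge\max\{a,b\}$, then $Q_\la$ is positive at every positive pair, so $\la\ne\la(\om)$.
\end{proof}

In a flat section only the wall matters.

\begin{lemma}\label{L23}
Let $\om_\e\subset\{|y_N|<\e\}$ be sections. As $\e\downarrow0$, we have $\la(\om_\e)\to b$ for all $a,b\in\R$, and $c^*(\om_\e)\to c_g$.
\end{lemma}

\begin{proof}
The divergence theorem applied to $V^2y_Ne_N$ gives
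\[
\int_{\om_\e}V^2\le\e\int_{\p\om_\e}V^2+2\e\int_{\om_\e}|V||\nabla V|.
\]
Taking $V=1$, we see that $\theta(\om_\e)\to0$. Hence $\liminf\la(\om_\e)\ge b$ and $\liminf c^*(\om_\e)\ge c_g$. For general $V$ and $W$, Young's inequality yields
\[
\int_{\om_\e}V^2\le4\e\int_{\p\om_\e}\big(W^2+(W-V)^2\big)+4\e^2\int_{\om_\e}|\nabla V|^2 .
\]
If $a>b$ and $\e$ is small, it follows that $Q_\la\ge0$ for $\la=b+4\e(a-b)/\ell$. If $a\le b$, then $\la(\om_\e)\le b$ by Lemma \ref{L22}. Thus $\la(\om_\e)\to b$. Finally, \eqref{speed} gives $\limsup c^*(\om_\e)\le\inf_{\al>0}b(\al)/\al=c_g$.
\end{proof}

For $0<\e\le R$, let $E_\e$ be the ellipsoid with semi-axes $(s,\dots,s,\e)$, where $s$ is determined by the constraint under consideration. These sets form a continuous family of admissible convex sections. They satisfy $E_R=B_R$, and Lemma \ref{L23} applies to them.

\section{Plane waves and the type of a section}\label{s3}

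The next definition extends the one given for balls in \cite[Section 4]{RTV}.

\begin{definition}
Let $\al$ be optimal for $\om$. We say that $\om$ is of \emph{type $1$} if $a(\al)>b(\al)$, of \emph{type $2$} if $a(\al)<b(\al)$, and of \emph{mixed type} if $a(\al)=b(\al)$.
\end{definition}

By Lemma \ref{L22}, the profile $V$ of the optimal wave is superharmonic in the first case, subharmonic in the second and constant in the third. Set
\[
\tau_1:=2dp-(Dp+dq)=d(p-q)-p(D-d),\quad
\tau_2:=Dp+dq-2Dq=D(p-q)-q(D-d),
\]
and
\[
T(\om):=\tau_1|\om|+\ell\tau_2|\p\om|.
\]

\begin{proposition}\label{P32}
A section $\om$ is of type $1$, of mixed type or of type $2$ according as $T(\om)$ is positive, zero or negative. In particular, the type does not depend on the choice of the optimal $\al$.
\end{proposition}

\begin{proof}
Suppose first that $(D-d)(p-q)\le0$. Then $a(\al)-b(\al)=(p-q)+(d-D)\al^2$ has a constant strict sign for $\al>0$. Both $\tau_1$ and $\tau_2$ have this sign, because $p>0$, $q\ge0$ and $(d,p)\ne(D,q)$. The conclusion follows.

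Suppose now that $(D-d)(p-q)>0$, and set $\al_M:=\sqrt{(p-q)/(D-d)}$. Then
\begin{equation}\label{diff}
a(\al)-b(\al)=(D-d)(\al_M^2-\al^2),
\end{equation}
and
\begin{equation}\label{tau}
d\al_M^2-p=\frac{\tau_1}{D-d},\qquad D\al_M^2-q=\frac{\tau_2}{D-d}.
\end{equation}
At $\al=\al_M$ the flat profile $(1,1)$ is the principal eigenfunction, whatever $\om$ is. By Lemma \ref{L22}, the function $\la=\la(\cdot,\om)$ lies above $\bar\la:=\theta a+(1-\theta)b$ and touches it at $\al_M$. Therefore $\la'(\al_M)=\bar\la'(\al_M)$.

The function $G(\al):=\al\la'(\al)-\la(\al)$ is nondecreasing on $(0,\infty)$, by convexity, and it vanishes at every optimal $\al$. By \eqref{tau},
\[
(D-d)\,G(\al_M)=\theta\tau_1+(1-\theta)\tau_2=\frac{T(\om)}{|\om|+\ell|\p\om|}.
\]
If $T(\om)\neq0$, then $\al_M-\al$ has the sign of $G(\al_M)$ for every optimal $\al$, and we conclude from \eqref{diff}.

If $T(\om)=0$, then $\al_M$ is a critical point of the strictly convex function $\bar\la(\al)/\al$, hence its unique minimum point. Since $\la\ge\bar\la$ with equality at $\al_M$, the only optimal value is $\al_M$.
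\end{proof}

We saw that $\tau_1,\tau_2$ have the same strict sign when $(D-d)(p-q)\le0$. In the opposite case $\tau_2-\tau_1=2(D-d)(p-q)>0$. Hence the three regimes are mutually exclusive, and they read as follows.
\begin{itemize}
\item In regime (F), $\tau_1\ge0$ and $\tau_2>0$, so all sections are of type 1.
\item In regime (G), $\tau_1<0$ and $\tau_2\le0$, so all sections are of type 2.
\item In regime (M), $\tau_1<0<\tau_2$ and $(D-d)(p-q)>0$. Moreover
\begin{equation}\label{TM}
T(\om)=\frac{|\tau_1|}{N}\big(R_M|\p\om|-N|\om|\big),\qquad \frac{a(\al_M)}{\al_M}=c_M .
\end{equation}
\end{itemize}

\begin{corollary}\label{C33}
If $c^*(\om)\le c_g$, then $\om$ is of type $2$.
\end{corollary}

\begin{proof}
Let $\al$ be optimal. If $\om$ is of type 1, then $c^*(\om)>b(\al)/\al\ge c_g$ by Lemma \ref{L22}. If $\om$ is of mixed type, we are in regime (M) and $c^*(\om)=b(\al_M)/\al_M$. This exceeds $c_g$, because $D\al_M^2\neq q$ by \eqref{tau}.
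\end{proof}

\section{Comparison with the ball}\label{s4}

In this section $a$ and $b$ are fixed real numbers. In a ball the principal eigenfunction is radial, by simplicity. Its component $W$ is therefore constant.

\subsection{Waves of type 1}

For $s>0$, let
\[
\Lambda(s,\om):=\min_{V\in H^1(\om)\setminus\{0\}}
\frac{\int_\om|\nabla V|^2+s\int_{\p\om}V^2}{\int_\om V^2}
\]
be the first Robin eigenvalue. The Bossel-Daners inequality \cite{Bo,Da}, with the equality case from \cite{DK}, states that among sections of given volume $\Lambda(s,\cdot)$ is minimized by the ball and only by it. By scaling, $\Lambda(s,B_R)$ is strictly decreasing in $R$.

\begin{proposition}\label{P41}
If $a>b$, $|\om|\le|B_R|$ and $\om\neq B_R$, then $\la(\om)<\la(B_R)$.
\end{proposition}

\begin{proof}
For $\la>b$, define
\[
s(\la):=\frac{\nu(\la-b)}{d(\mu+\la-b)},\qquad
F(\la):=d\Lambda(s(\la),B_R)+\la-a.
\]
Both functions are strictly increasing. In the ball, the last two equations of \eqref{eig} give $\p_nV+s(\la(B_R))V=0$. Since $V>0$, we get $F(\la(B_R))=0$.

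Let now $\la=\la(\om)\in(b,a)$, with eigenfunction $(V,W)$. Minimizing over the value of $W$, we find the pointwise inequality
\[
\ell(\la-b)W^2+\nu(W-V)^2\ge d\,s(\la)V^2 .
\]
Discarding the tangential gradient, we obtain
\[
0=Q_\la(V,W)\ge\big(d\Lambda(s(\la),\om)+\la-a\big)\int_\om V^2>F(\la)\int_\om V^2 .
\]
Hence $F(\la)<0$, that is, $\la<\la(B_R)$.
\end{proof}

\subsection{Waves of type 2}

Let $\varphi(r)$ be the mean value of $e^{re_1\cdot z}$ over $z\in S^{N-1}$. Then $\varphi(|y|)$ is the radial solution of $\Delta\varphi=\varphi$ with $\varphi(0)=1$. By H\"older's inequality, $\varphi$ is strictly log-convex. For $k>0$, set
\[
\sigma(k,\om):=\frac1{|\p\om|}\min\Big\{\int_\om\big(|\nabla V|^2+k^2V^2\big):\ V\in H^1(\om),\ V=1\text{ on }\p\om\Big\}.
\]
In the ball the minimizer is $\varphi(k|y|)/\varphi(kR)$. Thus
\begin{equation}\label{sball}
\sigma(k,B_R)=k\,\frac{\varphi'(kR)}{\varphi(kR)},
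\end{equation}
which is strictly increasing in both $k$ and $R$. As in \cite{RTV}, the exchange with the wall is encoded by the increasing function
\[
\chi(\sigma):=\frac{\mu d\sigma}{\nu+d\sigma},\qquad\sigma\ge0.
\]
Assume $a<b$ and write $k(\la):=\sqrt{(\la-a)/d}$ for $\la>a$. In the ball, normalize $V=1$ on the boundary. Then \eqref{eig} gives $W=1+d\sigma/\nu$ with $\sigma=\sigma(k(\la),B_R)$, and
\begin{equation}\label{disp}
b-\la=\chi\big(\sigma(k(\la),B_R)\big)\qquad\text{for }\la=\la(B_R).
\end{equation}

\begin{lemma}\label{L42}
Let $a<b$ and $k=k(\la(\om))$. If $\sigma(k,\om)<\sigma(k,B_R)$, then $\la(\om)>\la(B_R)$.
\end{lemma}

\begin{proof}
Write $\la=\la(\om)$ and $\sigma=\sigma(k,\om)$. Let $V$ be the minimizer defining $\sigma$, and let $W\equiv1+d\sigma/\nu$. Then
\[
0\le\frac{Q_\la(V,W)}{|\p\om|}=d\sigma+\frac{d^2\sigma^2}{\nu}-\ell(b-\la)W^2
=\ell W^2\big(\chi(\sigma)-(b-\la)\big).
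\]
Therefore $b-\la<\chi(\sigma(k(\la),B_R))$. The left-hand side of \eqref{disp} is decreasing in $\la$ and the right-hand side is increasing. It follows that $\la>\la(B_R)$.
\end{proof}

It remains to estimate $\sigma(k,\om)$. Let $\delta(y):=\dist(y,\p\om)$, let $r_0:=\max_\om\delta$, and let $P(t)$ be the $(N-1)$-dimensional measure of $\{y\in\om:\delta(y)=t\}$. If $\om\in\mathcal C$ and $|\p\om|=|\p B_r|$, then $r_0\le r$ by the isoperimetric inequality, and
\begin{equation}\label{par}
P(t)\le|\p B_{r-t}|\qquad\text{for a.e. }t\in(0,r_0).
\end{equation}
For simply connected planar domains this is the classical inequality $P(t)\le|\p\om|-2\pi t$; see \cite{Na,PW} and \cite[Section 4]{FK}. For convex domains, note that $\{\delta>t\}+B_t\subset\om$. Then \eqref{par} follows from the monotonicity of the perimeter of convex sets under inclusion, and from the concavity of its $(N-1)$-th root under Minkowski addition \cite[Section 7.4]{Sch}.

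\begin{proposition}\label{P43}
Let $\om\in\mathcal C$, $\om\neq B_R$, and let $k>0$. Then $\sigma(k,\om)<\sigma(k,B_R)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|\p\om|=|\p B_R|$;
\item[(ii)] $N=2$, $|\om|=|B_R|$ and $k^2R^2\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\psi(r):=\varphi(kr)/\varphi(kR)$.

(i) Here $r_0<R$, because $|\om|<|B_R|$. Take $V=\psi(R-\delta)$. By the coarea formula and \eqref{par},
\[
\int_\om\big(|\nabla V|^2+k^2V^2\big)\le\int_{R-r_0}^R\big(\psi'^2+k^2\psi^2\big)|\p B_r|\,dr<|\p B_R|\,\sigma(k,B_R).
\]

(ii) Write $|\p\om|=2\pi R\zeta$, so that $\zeta>1$. Let $A(t):=\int_0^tP$ be the area of $\{y\in\om:\delta(y)<t\}$, and define $\rho(t)\ge0$ by $\pi\rho(t)^2=\pi R^2-A(t)$. By \eqref{par}, $A(t)\le|\p\om|t-\pi t^2$. Hence
\[
P(t)^2\le(|\p\om|-2\pi t)^2\le|\p\om|^2-4\pi A(t)=4\pi^2\big(\rho^2+(\zeta^2-1)R^2\big).
\]
Since $P=-2\pi\rho\rho'$, this means that $\rho'^2\le1+(\zeta^2-1)R^2/\rho^2$.

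Let $h_0(y):=1-\psi(|y|)$ in $B_R$, and let $h:=1-\psi(\rho(\delta))$ in $\om$. The function $h$ is Lipschitz, because $\psi(\rho)$ is a smooth function of $\rho^2$. It vanishes on $\p\om$ and is equimeasurable with $h_0$. By the coarea formula,
\[
\int_\om|\nabla h|^2\le\int_{B_R}|\nabla h_0|^2+(\zeta^2-1)J,\qquad
J:=2\pi R^2\int_0^R\frac{\psi'(r)^2}{r}\,dr .
\]
Put $E:=2\pi R\,\sigma(k,B_R)$. From $-\Delta h_0+k^2h_0=k^2$ we get
\[
M:=\int_{B_R}\big(|\nabla h_0|^2+k^2h_0^2\big)=k^2\int_{B_R}h_0=\pi k^2R^2-E .
\]
Using $V=1-\vartheta h$ and optimizing over $\vartheta\in\R$, we obtain
\begin{equation}\label{test}
\begin{split}
|\p\om|\,\sigma(k,\om)&\le\min_\vartheta\Big[E+M-2\vartheta M+\vartheta^2\big(M+(\zeta^2-1)J\big)\Big]\\
&=E+\frac{(\zeta^2-1)MJ}{M+(\zeta^2-1)J}.
\end{split}
\end{equation}

For $N=2$ we have $\varphi(z)=\sum_{j\ge0}(z^2/4)^j/(j!)^2$. Thus $\varphi'(z)/z$ is increasing and at least $1/2$. From now on let $z=kR$. Since $z^2/4\le3/4$, we have $\varphi(z)\le1+\frac34\sum_{j\ge0}(3/16)^j<2$. Recalling that $E=2\pi z\varphi'(z)/\varphi(z)$, we deduce
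\[
J=\frac{2\pi z^2}{\varphi(z)^2}\int_0^z\frac{\varphi'(s)^2}{s}\,ds\le E\Big(1-\frac1{\varphi(z)}\Big)<\frac E2,
\qquad E\ge\frac{\pi z^2}{\varphi(z)}>\frac{\pi z^2}{2}.
\]
The second estimate gives $M<E$. Consequently
\[
(\zeta+1)MJ=2MJ+(\zeta-1)MJ<E\big(M+(\zeta^2-1)J\big).
\]
The right-hand side of \eqref{test} is therefore smaller than $\zeta E=|\p\om|\,\sigma(k,B_R)$.
\end{proof}

\section{The fastest and the slowest sections}\label{s5}

Under either constraint, the isoperimetric inequality shows that an admissible section $\om\neq B_R$ satisfies
\begin{equation}\label{iso}
|\om|\le|B_R|,\qquad N|\om|<R|\p\om|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $B_R$ is of type 1. By Proposition \ref{P32}, this happens in regime (F), and in regime (M) when $R<R_M$. Let $\al$ be optimal for $B_R$. By \eqref{iso} and Proposition \ref{P41}, every admissible $\om\neq B_R$ satisfies
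\[
c^*(\om)\le\frac{\la(\al,\om)}\al<\frac{\la(\al,B_R)}\al=c^*(B_R).
\]
So $B_R$ is the unique maximizer in these cases.

(i) It remains to treat the free problem. At $\al_f:=\sqrt{p/d}$, condition (F) reads $b(\al_f)\le a(\al_f)$. Hence $c^*(\om)\le a(\al_f)/\al_f=c_f$. In case of equality, $\al_f$ would be optimal and $\la(\al_f,\om)=a(\al_f)$. This is excluded by Lemma \ref{L22}, since $\om$ is of type 1.

On the other hand, take $W=0$ and let $V$ be the first Dirichlet eigenfunction of $B_r$. This test pair gives $\la(\al,B_r)\ge a(\al)-C/r^2$, with $C$ independent of $\al$ and $r$. Thus $c^*(B_r)\to c_f$ as $r\to\infty$.

(ii) The flat wave gives $c^*(\om)\le a(\al_M)/\al_M=c_M$. Equality holds if and only if $\al_M$ is optimal. By Proposition \ref{P32} and \eqref{TM}, this is equivalent to \eqref{crit}.

If $R=R_M$, then \eqref{iso} shows that $B_R$ is the only admissible section satisfying \eqref{crit}. If $R>R_M$, the ball does not satisfy \eqref{crit}. In that case the ratio $N|E_\e|/|\p E_\e|$ is continuous in $\e$, equals $R$ at $\e=R$, and tends to $0$ as $\e\downarrow0$. It therefore takes the value $R_M$. So the constrained maximum is $c_M$, and the maximizers are as stated.

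(iii) Here $q>0$. At $\al_g:=\sqrt{q/D}$, condition (G) reads $a(\al_g)\le b(\al_g)$. Every section is of type 2, so the argument used in (i) gives $c^*(\om)<c_g$. By Lemma \ref{L23}, $c^*(E_\e)\to c_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Under either constraint the infimum is at most $m$, as one sees by using $B_R$ and the ellipsoids $E_\e$. For (i) and (iii), it is thus enough to prove that $c^*(\om)>m$ for every admissible $\om\ne B_R$ in $\mathcal C$.

Assume by contradiction that $c^*(\om)\le m$. By Corollary \ref{C33}, $\om$ is of type 2. Let $\al$ be optimal for $\om$, and set $k=k(\la(\al,\om))$. If $\sigma(k,\om)<\sigma(k,B_R)$, then Lemma \ref{L42} gives the contradiction
\begin{equation}\label{contr}
c^*(\om)=\frac{\la(\al,\om)}\al>\frac{\la(\al,B_R)}\al\ge c^*(B_R)\ge m.
\end{equation}

(i) The required inequality is Proposition \ref{P43}(i).

(iii) In regime (F), and in regime (M) with $R\le R_M$, no admissible section is of type 2, by \eqref{TM} and \eqref{iso}. This is already a contradiction. Assume instead \eqref{small}. Then
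\[
dk^2=c^*(\om)\al-d\al^2-p\le m\al-d\al^2-p\le\frac{m^2-c_f^2}{4d}.
\]
Hence $k^2R^2\le3$, and Proposition \ref{P43}(ii) leads to \eqref{contr}.

(ii) A free minimizer would also be a minimizer for its own perimeter. By (i), it would be a ball $B_R$ with $c^*(B_R)\le c_g$, and so it would be of type 2. Let $\al$ be optimal for it and let $R'>R$. By \eqref{sball} and Lemma \ref{L42}, $\la(\al,B_R)>\la(\al,B_{R'})$. Thus $c^*(B_{R'})<c^*(B_R)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Take $a=p$ and $b=q$. If $p>q$, apply Proposition \ref{P41} and \eqref{iso}. If $p<q$, then $\la(0,\om)<q$ by Lemma \ref{L22}, and $\la(0,E_\e)\to q$ by Lemma \ref{L23}.
\end{proof}

\section{Large radii and large diffusions}\label{s6}

Let $H$ be the sum of the principal curvatures of $\p\om$, with the convention that $H=N-1$ on the unit sphere. Let $\overline H(\om)$ be its mean value over $\p\om$. It is known that, for large negative Robin parameters, the first eigenvalue is governed by the maximum of $H$ \cite{PP}. Fast diffusion on the wall replaces the maximum by the mean, and this is what makes the ball lose its optimality.

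\begin{proposition}\label{P61}
Let $q>p$, and let $\om$ be a section with connected boundary and $\overline H(\om)<N-1$. Then there is $K$ such that \eqref{beat} holds.
\end{proposition}

\begin{proof}
We may assume $D>d$. Then we are in regime (G), so $c^*(B_R)<c_g$, and moreover $b(\al)-a(\al)\ge q-p>0$ for all $\al$. Let $\al$ be optimal for $B_R$, and write
\[
\la=\la(\al,B_R),\qquad k=k(\la),\qquad\sigma_R=\sigma(k,B_R).
\]
Below, $c$ and $C$ denote positive constants independent of $R$ and $D$.

\emph{Step 1. Bounds for the ball.}
The function $\varrho=\varphi'/\varphi$ satisfies $\varrho'+(N-1)\varrho/r+\varrho^2=1$ and $\varrho'\ge0$. Hence
\begin{equation}\label{ric}
\sigma_R^2+\frac{N-1}R\,\sigma_R\le k^2 .
\end{equation}
In particular $\sigma_R\le k$, and \eqref{disp} gives
\[
q-p\le b-a=dk^2+\chi(\sigma_R)\le dk^2+dk/\ell.
\]
So $k$ is bounded below by a constant $k_0>0$.

The test pair $(V,W)=(0,1)$ gives $\la\ge b-\mu$. Since $\la=c^*(B_R)\al\le2\sqrt{Dq}\,\al$, we get $(\sqrt D\al-\sqrt q)^2\le\mu$. Thus $b$ is bounded. As $dk^2\le b$, the number $k$ is bounded above by a constant $k_1$. Solving \eqref{ric}, we now obtain
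\[
\sigma_R\le k-\frac{N-1}{2R}+\frac C{R^2}.
\]

\emph{Step 2. Reduction to the wall.}
Let $\Gamma:=\p(R\om)$, and let $\sigma_*$ be the function on $\Gamma$ given by Lemma \ref{LA}. Minimizing over the value of $V$ gives the pointwise inequality
\[
d\sigma_*V^2+\nu(W-V)^2\ge\ell\chi(\sigma_*)W^2 .
\]
Together with Lemma \ref{LA} and \eqref{disp}, this shows that the form $Q_\la$ of the section $R\om$ satisfies
\[
Q_\la(V,W)\ge\ell\int_\Gamma\Big(D|\nabla W|^2+\big(\chi(\sigma_*)-\chi(\sigma_R)\big)W^2\Big).
\]
By Step 1, the monotonicity of $\chi$ and Taylor's formula, for large $R$ we have
\[
\chi(\sigma_*(z))-\chi(\sigma_R)\ge Y(z):=\chi'(k)\,\frac{N-1-H(z/R)}{2R}-\frac C{R^2}.
\]
For large $R$, the function $Y$ satisfies $|Y|\le C/R$. Its mean value on $\Gamma$ is at least $c/R$, because $\overline H(\om)<N-1$.

\emph{Step 3. Conclusion.}
Write $W=\overline W+W'$, where $\overline W$ is the mean value of $W$ on $\Gamma$. By Young's inequality,
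\[
\int_\Gamma YW^2\ge\frac c{2R}|\Gamma|\,\overline W^{\,2}-\frac CR\int_\Gamma W'^2 .
\]
Since $\p\om$ is connected, Poincar\'e's inequality and scaling give $\int_\Gamma|\nabla W|^2\ge cR^{-2}\int_\Gamma W'^2$. Therefore, if $R\ge K$ and $D\ge KR$ with $K$ large, then $Q_\la(V,W)>0$ whenever $W\not\equiv0$.

Applying this to the principal eigenfunction of $R\om$, we find $\la(\al,R\om)<\la$. Hence $c^*(R\om)<\la/\al=c^*(B_R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The total curvature of $\p\om$ is $2\pi$, and $|\p\om|>2\pi$. Thus $\overline H(\om)<1$, and Proposition \ref{P61} gives \eqref{beat}. By \eqref{avg}, any sequence of domains with area $\pi R^2$ and diverging perimeter satisfies $\liminf c^*\ge c_g$. In view of \eqref{beat}, minimizing sequences have bounded perimeter.

For a convex domain, not necessarily smooth, define $\la$ as the least value for which $Q_\la\ge0$, and define $c^*$ by \eqref{speed}. By density, it is enough to test with $V\in C^1(\R^2)$ and with $W$ a $C^1$ function of the normalized arclength. The lower bounds of Lemma \ref{L22} remain valid.

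Assume that $\om$ is convex. Let $(\om_j)$ be a minimizing sequence of convex domains of area $\pi R^2$, with optimal values $\al_j$. The perimeters are bounded, as above. The $\al_j$ lie in a compact subset of $(0,\infty)$, because $\la(\al_j,\om_j)\ge a(\al_j)$. By Blaschke's theorem, up to translations and a subsequence, $\al_j\to\al>0$ and $\om_j$ converges to a convex domain $\om_\infty$ of area $\pi R^2$. The perimeters converge. Along a further subsequence, constant speed parametrizations of $\p\om_j$ converge uniformly to such a parametrization of $\p\om_\infty$.

For a fixed test pair $(V,W)$ as above, all the integrals in $Q_\la$ then pass to the limit. It follows that $\la(\al,\om_\infty)\le\lim\la(\al_j,\om_j)$. Hence $c^*(\om_\infty)\le\lim c^*(\om_j)$, and $\om_\infty$ is a minimizer. By \eqref{beat}, no minimizer is a disk.

(ii) By Proposition \ref{P61} and scaling, we need a section with connected boundary for which
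\[
|\p\om|^{-\frac{N-2}{N-1}}\int_{\p\om}H
\]
is smaller than for the ball. This is a violation of Minkowski's inequality, which is known to be possible without convexity \cite{DHMT}. Here is an example valid for all $N\ge3$.

Let $\Sigma$ be the unit sphere deprived of an open cap of small radius $\e$. For $t$ much smaller than $\e$, consider the set $\{\dist(\cdot,\Sigma)<t\}$. Its boundary is a connected $C^{1,1}$ hypersurface of revolution, made of two spherical pieces of radii $1\pm t$ and of a rim. As $t\downarrow0$, its area tends to $2|\Sigma|$. The spherical pieces contribute
\[
(N-1)|\Sigma|\big((1+t)^{N-2}-(1-t)^{N-2}\big)\longrightarrow0
\]
to $\int H$. The contribution of the rim tends to $\pi$ times the $(N-2)$-dimensional measure of $\p\Sigma$, which is $O(\e^{N-2})$.

The quantity above can therefore be made arbitrarily close to $0$, by choosing first $\e$ and then $t$. Smoothing the generating curve at its two junctions changes the area and $\int H$ by an arbitrarily small amount, and gives the required section.
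\end{proof}

\appendix
\section{A trace inequality in large domains}

The following estimate is a pointwise form of the curvature correction for the Robin problem (compare \cite{PP}). We include the proof because we need it uniformly in $k$.

\begin{lemma}\label{LA}
Let $\om$ be a section and let $0<k_0\le k_1$. There are $C_0$ and $R_0$ such that, for $R\ge R_0$ and $k\in[k_0,k_1]$, the function
\[
\sigma_*(z):=k-\frac{H(z/R)}{2R}-\frac{C_0}{R^2},\qquad z\in\p(R\om),
\]
takes values in $[k_0/2,2k_1]$ and satisfies
\[
\int_{R\om}\big(|\nabla V|^2+k^2V^2\big)\ge\int_{\p(R\om)}\sigma_*V^2\qquad\text{for all }V\in H^1(R\om).
\]
\end{lemma}

\begin{proof}
By density we may take $V$ smooth. Fix $\delta_0>0$ so small that, for all $R$, the map $(z,t)\mapsto z-tn(z)$ is a diffeomorphism from $\p(R\om)\times(0,\delta_0R)$ onto a subset of $R\om$. We also require $|t\kappa_i|\le1/2$ there, where the $\kappa_i$ are the principal curvatures of $\p(R\om)$.

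Fix $z$. The Jacobian of the map is $j(t)=\prod_i(1-t\kappa_i)$. The function $h:=-j'/j$ satisfies
\[
h(0)=\frac{H(z/R)}R,\qquad|h(t)|\le\frac CR,\qquad|h(t)-h(0)|\le\frac{Ct}{R^2}.
\]
Put $s=t/(\delta_0R)$ and $X(t)=\sigma_*(z)(1-s^2)$. Direct expansion gives
\[
j\,(V_t^2+k^2V^2)=j\,(V_t+XV)^2-(jXV^2)_t+j\,\Theta V^2,\qquad
\Theta:=k^2-X^2+X'-hX .
\]
Since $X(\delta_0R)=0$, the lemma follows by integration in $t$ and $z$, once we know that $\Theta\ge0$.

Suppose that $\sigma_*\in[k_0/2,2k_1]$. Using $X^2\le\sigma_*^2(1-s^2)$, we find a constant $C_1$, depending only on $\om$ and $k_1$, such that
\[
\Theta\ge k^2-\sigma_*^2-h(0)\sigma_*+\sigma_*^2s^2-\frac{C_1s}R
\ge k^2-\Big(k-\frac{C_0}{R^2}\Big)^2-\frac{C_1^2}{k_0^2R^2}.
\]
Choose $C_0=C_1^2/k_0^3$. Then choose $R_0$ so large that $C_0/R^2\le k_0$ and $\sigma_*\in[k_0/2,2k_1]$ for $R\ge R_0$. The right-hand side is then at least $k_0C_0/R^2-C_1^2/(k_0^2R^2)=0$.
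\end{proof}

\end{document}
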